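\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Pp}{\mathcal{P}^+}
\newcommand{\Pm}{\mathcal{P}^-}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\hp}{\hat\psi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\title{Boundary conditions selected by a confining drift\\ in fully nonlinear parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully nonlinear, possibly nonconvex, uniformly parabolic equations confined to a bounded domain by a strong drift of Fokker--Planck type. The limit is decided by a critical weight for the zeroth order part of the drift. Below this weight the limit has Dirichlet data, above it the solutions blow up, and at it the limit satisfies a nonlinear oblique condition, which we compute. Alexander and Kim asked whether their drift approximation remains valid when the operator is not modified outside the domain. We show that it does not, identify what happens instead, and correct the drift.
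\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth, bounded, connected domain with outward normal $\nu$, and let $\vec v$ be a smooth vector field with $\vec v\cdot\nu>0$. One way to approximate the oblique derivative problem
$$
\left\{\begin{array}{lll}
u_t=F(D^2u,Du,u,x,t)&\hbox{in}&\Omega\times(0,T);\\
Du\cdot\vec v=0&\hbox{on}&\partial\Omega\times(0,T);\\
u(x,0)=u_0(x)&\hbox{in}&\Omega
\end{array}\right.\leqno(P_g)
$$
is to let the solution leave $\Omega$ and push it back with a large drift. Alexander and Kim \cite{AK} did this for quasi-linear $F$. They write $\vec v=A\nu$, replace $F$ by $\dv(ADv)$ outside $\Omega$, and add the term $N\dv(vAD\Phi)$, where $\Phi$ is the cube of the distance to $\Omega$. They obtain an error of order $N^{-1/3}$. They ask whether $F$ can be left unchanged outside $\Omega$, and what happens for fully nonlinear operators \cite[Remarks 1 and 3]{AK}. They also show that the approximation fails if the zeroth order part of the drift is dropped.

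Our goal is to find the boundary condition that such a drift actually produces. We allow a nonlinear operator $E$ outside $\Omega$, and we put a weight $\theta_N=\theta+N^{-1/3}\beta$ on the zeroth order term:
$$
\left\{\begin{array}{ll}
v_t=F(D^2v,Dv,v,x,t)&\hbox{in }\Omega;\\
v_t=E(D^2v,Dv,v,x,t)+N\big[AD\Phi\cdot Dv+\theta_N\,v\dv(AD\Phi)\big]&\hbox{in }\Omega'\setminus\bar\Omega;\\
v=0\ \hbox{ on }\partial\Omega',\qquad v(\cdot,0)=v_0 .
\end{array}\right.\leqno(P_N)
$$
The Fokker--Planck drift is the case $\theta_N=1$, and the unmodified operator is the case $E=F$.

Here $\Phi=(d^+)^3$. The function $d$ is smooth, negative exactly in $\Omega$, and equal to the signed distance where $|d|\le d_1$. In that region we put $\nu=Dd$, write $\pi$ for the projection onto $\partial\Omega$, and write $p_T=p-(p\cdot\nu)\nu$. We call $\{0\le d\le d_1\}$ the \emph{collar}. The outer domain is $\Omega'=\{d<d_0\}$ with $d_1\le d_0\le\infty$, and we assume that $|Dd|$, $|Dd|^{-1}$ and $|D^2d|$ are bounded in $\Omega'\setminus\Omega$. A small $d_0$ is always possible. The choice $\Omega'=\R^n$ is possible, for instance, when $\Omega$ is convex. The condition on $\partial\Omega'$ then means that $e^{j|x|}v\to0$ at infinity for every $j$, uniformly in $t$.

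The matrix $A(x,t)$ is smooth, symmetric and uniformly positive, with $A$ and $DA$ bounded. The function $\theta(x,t)$ is smooth and bounded, and $\beta(x,t)$ is Lipschitz and bounded.

Let $\mathcal P^\pm$ be the Pucci operators with constants $\lambda\le\Lambda$. We assume that $F$ and $E$ are continuous up to $\partial\Omega$, and that for $z\ge0$ and $H\in\{F,E\}$,
\begin{gather}
H(M,p,z,x,t)-H(M',p',z,x,t)\le\Pp(M-M')+L|p-p'|,\label{ell}\\
-Lz\le F(0,0,z,x,t)\le L(1+z),\qquad |E(0,0,z,x,t)|\le Lz.\label{zero}
\end{gather}
No convexity is assumed. In the collar, $E$ is required to have smooth \emph{normal diffusivities} $\alpha^\pm(x,t)$:
\begin{equation}\label{normal}
\big|E(\xi\,\nu\otimes\nu,0,z,x,t)-\alpha[\xi]\big|\le Lz\quad(\xi\in\R),\qquad \alpha[\xi]:=\alpha^+\xi^+-\alpha^-\xi^- .
\end{equation}
For the critical case we also assume that the limits
\begin{equation}\label{direc}
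E^\pm(M,p,z,x,t)=\lim_{\kappa\to\infty,\ \xi/\kappa\to\pm\infty}\frac{E(\xi\,\nu\otimes\nu+\kappa M,\kappa p,z,x,t)-E(\xi\,\nu\otimes\nu,0,z,x,t)}{\kappa}
\end{equation}
exist locally uniformly in the collar and are locally Lipschitz. These conditions hold for linear operators with smooth coefficients and for $\mathcal P^\pm$. They also hold for every uniformly elliptic $E(M,x,t)$ which is positively homogeneous of degree one in $M$ and smooth for $M\ne0$.

Let $u_0\in C(\bar\Omega)$ be nonnegative and not identically zero. Let $v_0$ be any continuous extension of $u_0$ with compact support in $\Omega'$ and $0\le v_0\le C\exp(-N^{1/3}d^+)$. By $v_N$ we denote any continuous nonnegative viscosity solution of $(P_N)$ on $[0,T]$. On $\partial\Omega$ we only ask that the viscosity inequality hold for one of the two equations. Uniqueness for $(P_N)$ is never used.

To identify the limit we need uniqueness for the limit problem. Either of the following is enough.
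\begin{itemize}
\item[(U1)] $|F(M,p,z,x,t)-F(M,p,z',x',t)|\le L|z-z'|+L(1+|M|+|p|+z)|x-x'|$, and in the critical case $E^\pm$ do not depend on $z$.
\item[(U2)] $F$ is locally Lipschitz in $z$, and the limit problem has a nonnegative solution in $C^{2,1}(\bar\Omega\times[0,T])$.
\end{itemize}

In Section~\ref{sec:1d} we construct a universal decreasing bijection $\Theta$ of $(0,\infty)$ with $\Theta(1)=1$. We also construct a profile $m(s;x,t)$ and a boundary operator
$$
G(p,z,x,t)=p\cdot\nu-g(p_T,z,x,t),
$$
given by the integral \eqref{G}. The \emph{critical weight} is $\theta_*:=\Theta(\alpha^+/\alpha^-)$. Our main theorem is the following trichotomy.

\begin{theorem}\label{main}
Assume \eqref{ell}--\eqref{normal}, and let $N\to\infty$.
\begin{itemize}
\item[(a)] Suppose that $\theta<\theta_*$ on $\partial\Omega\times[0,T]$. Then $v_N\to0$ locally uniformly on $\partial\Omega\times(0,T)$. Under (U1) or (U2), $v_N$ converges locally uniformly in $\bar\Omega\times(0,T)$ to the bounded solution of $u_t=F$ with initial data $u_0$ and zero Dirichlet data.
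\item[(b)] Suppose that $\theta=\theta_*$ on $\partial\Omega\times[0,T]$, and assume \eqref{direc} and either (U1) or (U2). Then $v_N$ converges locally uniformly in $\bar\Omega\times(0,T)$ to the viscosity solution $u\in C(\bar\Omega\times[0,T))$ of
$$
u_t=F\ \hbox{ in }\Omega,\qquad G(Du,u,x,t)=0\ \hbox{ on }\partial\Omega,\qquad u(\cdot,0)=u_0.\leqno(P_\infty)
$$
In the collar, $v_N-u(\pi x,t)\,m(N^{1/3}d;x,t)\to0$ uniformly for $t$ in compact subsets of $(0,T)$.
\item[(c)] Suppose that $\theta>\theta_*$ at one point $(x_0,t_0)\in\partial\Omega\times[0,T)$. Then for each $t\in(t_0,T]$ there is $c>0$ such that
$$
\min_{\bar\Omega}v_N(\cdot,t)\ge\exp(cN^{2/3})\quad\hbox{for all large }N.
$$
\end{itemize}
In cases (a) and (b) we also have $v_N\le C\exp(-N^{1/3}d^+)$ in $\Omega'\times[0,T]$.
\end{theorem}

This gives a negative answer to the question about the unmodified operator.

\begin{theorem}\label{original}
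Let $E=F$ and $\theta_N=1$.
\begin{itemize}
\item[(a)] Cases (a), (b) and (c) of Theorem~\ref{main} correspond to $\alpha^+<\alpha^-$, $\alpha^+=\alpha^-$ and $\alpha^+>\alpha^-$. Thus if $\lambda<\Lambda$ then, for every $A$, the solutions blow up when $F=\Pp$ and converge to the Dirichlet solution when $F=\Pm$.
\item[(b)] Let $F=\dv(qDu)+b\cdot Du+cu$, with smooth coefficients and $q$ symmetric. Normalize $\vec v=A\nu$ by a positive factor so that it equals $q\nu+\tau$ with $\tau$ tangential. Then the limit satisfies
\begin{equation}\label{mirror}
(q\nu-\tau)\cdot Du+(b\cdot\nu-\dv_{\partial\Omega}\tau)\,u=0\quad\hbox{on }\partial\Omega .
\end{equation}
For time independent coefficients, $v_N$ converges to the solution of $(P_g)$ for all $u_0$ if and only if $\tau=0$ and $b\cdot\nu=0$ on $\partial\Omega$.
\end{itemize}
\end{theorem}

So even for the heat equation in a disk, the prescribed condition $u_\nu+\kappa u_\varphi=0$ turns into its mirror image $u_\nu-\kappa u_\varphi=0$. The last theorem shows how to correct the drift, and which boundary conditions can occur. We write $\nu\odot p=\frac12(\nu\otimes p+p\otimes\nu)$.

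\begin{theorem}\label{repair}
Assume \eqref{ell}--\eqref{direc} and (U1).
\begin{itemize}
\item[(a)] Let $E=F$. Suppose that $E^\pm(M+\nu\odot p_T,\cdot)=E^\pm(M,\cdot)+\ell^\pm\cdot p_T$ for smooth fields $\ell^\pm(x,t)$, as is the case in all the examples listed after \eqref{direc}. Then for every $\vec v$ there are $A$ and $\beta$ such that, with $\theta=\theta_*$ in the collar, $v_N$ converges to the solution of $(P_g)$.
\item[(b)] In the critical case, $g$ is locally Lipschitz and positively homogeneous of degree one in $(p_T,z)$. Conversely, every such $g$ is produced by the drift $N\dv(vD\Phi)$ for a suitable $E$.
\end{itemize}
\end{theorem}

{\bf Remarks}

\medskip
1. Penalization of reflected diffusions is classical; see \cite{LS}, and \cite{Sa} for oblique reflection. A viscosity approach to penalization with a non-confining drift is in \cite{BGJ}. After \cite{AK}, confinement limits were obtained in \cite{ABC,SKC} for nonlinear and nonlocal equations in divergence form, where the limit is the no-flux condition. Formula \eqref{mirror} is the adjoint of an oblique condition, and in the linear case it can be anticipated by duality from the probabilistic results. That route is not available for nonlinear $E$.

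\medskip
2. The trichotomy has a linear analogue. Schr\"odinger operators with thin strong potentials converge to Dirichlet operators unless there is a zero energy resonance \cite{Se,Go}. The number $\theta_*$ is an anomalous exponent. With a quadratic potential, equation \eqref{ode} below would be the self-similar form of Barenblatt's equation, studied in \cite{KPV} and extended to fully nonlinear operators in \cite{AT}.

\medskip
3. Unlike \cite{AK}, we prove no rate of convergence, and we treat only nonnegative data. Condition \eqref{normal} excludes exterior operators whose normal diffusivity depends on $v$. If $\theta\le\theta_*$ with equality on only part of the boundary, Lemma~\ref{bdry} gives the boundary condition in the interior of each part. We do not study the interface between the parts.

\bigskip
$\circ$ {\it Heuristics and difficulties}

\medskip
Outside $\Omega$ the solution lives in a layer of width $\e=N^{-1/3}$, where we expect $v\approx u\,m(d/\e)$. At order $\e^{-2}$, the profile solves a nonlinear ODE. It must decay quickly, and $m'(0)$ must vanish, since otherwise the layer imposes a Robin condition with a coefficient of order $\e^{-1}$. These two requirements determine $\theta$. For $\theta=1$, integrating the ODE gives $\int\alpha[m'']=0=\int m''$, which forces $\alpha^+=\alpha^-$. The boundary condition appears only at order $\e^{-1}$, as a solvability condition.

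The main difficulty is that the term of order $\e^{-2}$ is itself nonlinear. The operator cannot be expanded where $m''$ vanishes or where $u$ vanishes, and the zeroth order coefficient is large with the wrong sign. We keep from \cite{AK} the idea of factoring a profile out of the barriers. We then use correctors which are so concave near the bad points that ellipticity alone gives the required sign. These are combined with the perturbed test function method \cite{Ev} and half-relaxed limits \cite{BP}.

\bigskip
$\circ$ {\it Outline of the paper}

\medskip
Section~\ref{sec:1d} solves the one dimensional problem and defines $G$. Section~\ref{sec:barriers} builds the barriers, and Section~\ref{sec:proof} proves Theorem~\ref{main}. Theorems~\ref{original} and \ref{repair} are derived in Section~\ref{sec:appl}. The Appendix contains a comparison lemma for the limit problem.

\section{The layer in one dimension}\label{sec:1d}

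In the collar put $\gamma=A\nu$ and $a=\gamma\cdot\nu>0$. Primes denote derivatives in $s$, $D_x$ is the gradient at fixed $s$, and $\la s\ra=(1+s^2)^{1/2}$.

\subsection{The critical weight}

\begin{lemma}\label{profile}
There is a smooth decreasing bijection $\Theta$ of $(0,\infty)$ with $\Theta(1)=1$ such that, for $\theta_*=\Theta(\alpha^+/\alpha^-)$, the problem
\begin{equation}\label{ode}
\alpha[m'']+3as^2m'+6a\theta_*s\,m=0\quad(s>0),\qquad m(0)=1,\quad m'(0)=0
\end{equation}
has a positive decreasing solution $m(s;x,t)$ with the following properties.
\begin{itemize}
\item[(a)] There is a smooth $s_*(x,t)>0$ such that $m''<0$ on $(0,s_*)$ and $m''>0$ on $(s_*,\infty)$. The function $m$ is $C^2$ in $(s,x,t)$, and smooth up to $s=s_*$ from either side.
\item[(b)] As $s\to\infty$,
$$
\log m=-\frac{as^3}{\alpha^+}+(2\theta_*-2)\log s+O(1),\qquad \frac{m'}m=-\frac{3as^2}{\alpha^+}+O(s^{-1}),\qquad m''\ge cs^4m .
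$$
Each derivative of $m$ is bounded by $m$ times a polynomial in $s$, and those of order at most two are bounded by $C\la s\ra^6m$.
\end{itemize}
If $\alpha^+=\alpha^-=\alpha$, then $m=\exp(-as^3/\alpha)$.
\end{lemma}

\begin{proof}
1. Fix $c>0$ and take $3c/2$ as the weight in \eqref{ode}. On an interval where $\alpha[m'']=\alpha m''$, the substitution $m=f(r)$, $r=as^3/\alpha$, gives
$$
rf_{rr}+(\tfrac23+r)f_r+cf=0 .
$$
In terms of Kummer's functions \cite[Chapter 13]{DLMF}, two solutions are
$$
f_-(r)=M(c,\tfrac23,-r),\qquad f_+(r)=e^{-r}U(\tfrac23-c,\tfrac23,r).
$$
Here $f_-(0)=1$, and $\log f_+=-r+(c-\frac23)\log r+O(1/r)$ as $r\to\infty$. This expansion is locally uniform for complex $c$ and holds in a sector, so it may be differentiated in $c$ and $r$.

The function $Z=-rf_r/(cf)$ satisfies
\begin{equation}\label{ric}
rZ_r=cZ^2+\tfrac13Z+r(1-Z),\qquad\hbox{and}\qquad \alpha m''=9acs\,m\,(Z-1).
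\end{equation}
We have $Z_-=\frac32r+O(r^2)$ near $0$, and $rZ_r\ge Z/3$ while $0<Z\le1$. Hence $Z_-$ reaches $1$ at a first point $r_-$.

At infinity $Z_+\sim r/c$. While $Z_+>1$ we have $\partial_rZ_+\ge-Z_+$, so $Z_+$ does not blow up as $r$ decreases. It cannot stay above $1$ down to $r=0$, since then $r\partial_rZ_+\ge c$ for $r\le1/3$. So there is a last point $r_+>0$ where $Z_+=1$. Both crossings are transversal by \eqref{ric}. Thus $r_\pm$ are smooth in $c$, and $f_->0$ on $[0,r_-]$, $f_+>0$ on $[r_+,\infty)$.

\medskip
2. Differentiating \eqref{ric} in $c$ gives
$$
\partial_r\big(I\,\partial_cZ\big)=IZ^2/r>0,\qquad I=f^2r^{-1/3}e^r .
$$
The product $I\partial_cZ$ tends to zero at $r=0$ for $f_-$, and at $r=\infty$ for $f_+$. Hence $\partial_cZ_->0>\partial_cZ_+$, and so $\partial_cr_-<0<\partial_cr_+$.

On $(0,r_-)$ we have $\partial_rZ_-\ge1-Z_-$, so $Z_-\ge1-e^{-r}$. Then \eqref{ric} gives $1\ge c\int_0^{r_-}(1-e^{-r})^2\,dr/r$, and $r_-\to0$ as $c\to\infty$.

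At $c=0$ we have $f_+=\int_r^\infty e^{-y}y^{-2/3}dy$, for which $-r\partial_rf_+/f_+$ is positive and tends to infinity with $r$. By continuity in $c$, it follows that $r_+\to0$ as $c\to0$.

Therefore $c\mapsto r_-/r_+$ is a decreasing diffeomorphism of $(0,\infty)$. We define $\Theta$ by
$$
\Theta\big(r_-(c)/r_+(c)\big)=3c/2 .
$$
For $c=2/3$ we have $f_\pm=e^{-r}$ and $r_\pm=2/3$. This gives $\Theta(1)=1$ and the last assertion of the lemma.

\medskip
3. With $c=2\theta_*/3$ we may define $s_*$ by $as_*^3=\alpha^-r_-=\alpha^+r_+$. Put
$$
m=f_-(as^3/\alpha^-)\ \hbox{ for }s\le s_*,\qquad m=\frac{f_-(r_-)}{f_+(r_+)}\,f_+(as^3/\alpha^+)\ \hbox{ for }s\ge s_* .
$$
At $s_*$ both pieces have the same value and satisfy $sm'=-3cm$ and $m''=0$. So they agree to second order on the smooth hypersurface $s=s_*$. The signs of $m''$ follow from \eqref{ric}, and (b) follows from the expansion of $f_+$.
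\end{proof}

\subsection{The limiting boundary operator}

Let $\alpha(s)=\alpha^-$ for $s<s_*$ and $\alpha(s)=\alpha^+$ for $s>s_*$. Put
$$
\rho(s)=\exp\int_0^s\frac{3ay^2}{\alpha(y)}\,dy,\qquad \omega=\frac{\rho\,m}{\alpha(s)} .
$$
By Lemma~\ref{profile}, $\omega$ grows at most polynomially, while $\rho m^2$ and $\omega m$ are $O(e^{-cs^3})$.

Suppose that $\theta=\theta_*$ on $\partial\Omega$. For $x\in\partial\Omega$ and $z\ge0$ define
\begin{align}
\Xi&=zm'D^2d+2\,\nu\odot(m'p_T+zD_xm'),\notag\\
k_0&=E^\pm(\Xi,zm'\nu,zm,x,t)+3s^2\big[\gamma\cdot(mp_T+zD_xm)+\theta zm\dv\gamma\big]\label{k0}\\
&\qquad+6as\big[\beta+s\,\partial_\nu(\theta-\theta_*)\big]zm ,\notag
\end{align}
where $\pm$ is the sign of $s-s_*$. The boundary operator is
\begin{equation}\label{G}
G(p,z,x,t)=p\cdot\nu-g(p_T,z,x,t),\qquad g=\int_0^\infty k_0\,\omega\,ds .
\end{equation}

The functions $E^\pm$ are positively homogeneous and uniformly Lipschitz in $(M,p)$. Hence $g$ is uniformly Lipschitz in $p_T$, locally Lipschitz in all variables, and $|g|\le C(|p_T|+z)$. If $E^\pm$ do not depend on $z$, then $g$ is positively homogeneous of degree one in $(p_T,z)$. In that case it is uniformly Lipschitz in $(p_T,z)$, and its Lipschitz constant in $(x,t)$ is at most $C(|p_T|+z)$.

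\section{Barriers}\label{sec:barriers}

From now on
$$
\e=N^{-1/3},\qquad s=d/\e,\qquad S_\e=\log(1/\e),\qquad h=e^{-s^+},
$$
and $v=v_N$. We set $m=1$ in $\Omega$. Outside $\Omega$ we write the equation as $\cL v=0$. In the collar,
$$
\cL V=V_t-E(D^2V,DV,V,x,t)-3\e^{-1}s^2\gamma\cdot DV-\theta_N\big(6a\e^{-2}s+3\e^{-1}s^2\dv\gamma\big)V .
$$
We fix $R_0>6+\sup s_*$, large depending only on the data, so that in particular
\begin{equation}\label{R0}
m''\ge m,\qquad \alpha^+(1+2m'/m)+3as^2\le-as^2\qquad\hbox{for }s\ge R_0 .
\end{equation}

\subsection{Extending a test function into the layer}

We call $Y\in C^1[0,\infty)$ a \emph{corrector} if, for some $R\ge R_0$, it satisfies $Y>0$ and $Y'\le Y$ on $[R,\infty)$, and is a constant multiple of $s^6$ for large $s$. We put $y(s)=\int_0^sY$.

Let $\iota=1$ for upper barriers and $\iota=-1$ for lower barriers. Let $\psi$ be smooth on $\bar\Omega$, with $C^2$ norm in $x$ bounded independently of $\e$ and with $|\psi_t|\le C\e^{-2}$. Put $\hp(x,t)=\psi(\pi x,t)$. If $\iota=1$ we assume that $\hp\ge c>0$. Let $\sigma(t)\ge\e^2/2$ satisfy $|\sigma'|\le\e^{-2}\sigma$. We define
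\begin{equation}\label{V}
V=\left\{\begin{array}{ll}\psi+\iota\sigma&\hbox{in }\bar\Omega,\\[2pt] m(s;x,t)\,f+\iota\sigma h,\quad f:=\hp+\iota\e y(s),&\hbox{outside }\Omega.\end{array}\right.
\end{equation}
The term $mf$ is cut off smoothly in $\{d_1/2<d<d_1\}$. With $W=mf$, put
\begin{align*}
\Xi&=\hp m'D^2d+2\,\nu\odot D_x(\hp m'),\\
e&=\e\Big[E\big(\e^{-2}W''\nu\otimes\nu+\e^{-1}\Xi,\ \e^{-1}\hp m'\nu,\ V\big)-E\big(\e^{-2}W''\nu\otimes\nu,\ 0,\ V\big)\Big],\\
k&=e+3s^2\big[\gamma\cdot D_x(\hp m)+\theta\hp m\dv\gamma\big]+6as\,\e^{-1}(\theta_N-\theta_*)W .
\end{align*}

\begin{lemma}\label{layer}
For small $\e$, the following holds at points where $V\ge0$.
\begin{itemize}
\item[(a)] At a point of $\partial\Omega$ where $\iota\psi_\nu>Y(0)$, the function $\iota(v-V)$ cannot have a local maximum equal to zero.
\item[(b)] If $s\ge S_\e$, then $\iota\cL V>0$.
\item[(c)] If $0<s\le S_\e$, then
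$$
\iota\cL V\ge\e^{-1}m\,\big(\cB-o(1)\big)+\iota m\hp_t-C_1\e^{-2}\sigma\,1_{\{s\le R_0\}},
$$
where $C_1$ depends only on the data and
\begin{equation}\label{B}
\cB=-\tilde\alpha\,\big(Y'+2Ym'/m\big)-3as^2Y-\iota k/m
\end{equation}
for some $\tilde\alpha\in[\lambda,\Lambda]$. We may take $\tilde\alpha=\alpha^+$ for $s\ge R$. If $\hp\ge c>0$, we may take $\tilde\alpha=\alpha(s)$ for bounded $s$ at a fixed distance from $\{0,s_*\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\iota=1$; the other case is symmetric. The inner and outer normal derivatives of $V$ are $\psi_\nu$ and $Y(0)-\sigma/\e$. Choose $\kappa$ strictly between them. For every $j$, the function $V(\pi x,t)+\kappa d-jd^2$ lies above $V$ near the point, so it touches $v$ from above. For large $j$ this contradicts both equations, by \eqref{ell}.

\medskip
(b) Consider first the term $\iota\sigma h$. Through the drift it contributes at least $c\e^{-2}s^2\sigma h$ to $\iota\cL V$. By \eqref{ell}--\eqref{normal}, its other contributions are at most $C\e^{-2}(1+s+\e s^2)\sigma h$ in absolute value. If $R_0$ is large, the total is at least $\e^{-2}\sigma h$ for $s\ge R_0$, and at least $-C_1\e^{-2}\sigma$ for $s\le R_0$.

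All terms involving $m$ are $O(\e^{-2}\la s\ra^je^{-cs^3})$ for some fixed $j$. For $s\ge S_\e$ this is much smaller than $\e^{-2}\sigma h\ge e^{-s}/2$, which proves (b).

\medskip
(c) We have
$$
DW=\e^{-1}\hp m'\nu+O(\la s\ra^jm),\qquad D^2W=\e^{-2}W''\nu\otimes\nu+\e^{-1}\Xi+O(\la s\ra^jm).
$$
We use \eqref{ell} and \eqref{normal}. Apart from the contribution of $\sigma h$, they give
$$
\cL V=m\hp_t-\e^{-2}\big(\alpha[W'']+3as^2W'+6a\theta_*sW\big)-\e^{-1}k+O(\la s\ra^jm).
$$
The error is $o(\e^{-1}m)$ for $s\le S_\e$.

Next, $f>0$. For $\iota=1$ this holds because $y$ is bounded below, and for $\iota=-1$ because $V\ge0$. Multiplying \eqref{ode} by $f$ and subtracting, we find that the bracket equals
$$
\alpha[W'']-\alpha[fm'']+3\iota\e as^2mY,\qquad\hbox{where } W''=fm''+\iota\e m\big(Y'+2Ym'/m\big).
$$
This gives \eqref{B}, with $\tilde\alpha=\alpha(s)$ whenever $W''$ and $m''$ have the same sign.

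If $\hp\ge c$, then $f\ge c/2$, and the second term in $W''$ is $o(m)$ for $s\le S_\e$. So the signs agree for bounded $s$ away from $\{0,s_*\}$ and, by \eqref{R0}, for $s\ge R$. If $\iota=-1$ and $s\ge R$, then $Y'+2Ym'/m\le Y(1+2m'/m)\le0$, so $W''\ge0$ without any lower bound on $\hp$.
\end{proof}

We record two consequences. If $\theta\le\theta_*$ on $\partial\Omega$, then $\e^{-1}(\theta_N-\theta_*)\le C\la s\ra$. By \eqref{ell} and Lemma~\ref{profile},
\begin{equation}\label{kbd}
k/m\le C\big(|\hp|+|D\hp|\big)\la s\ra^8+o(1)\qquad\hbox{for }0<s\le S_\e .
\end{equation}
The same bound holds for $|k|/m$ near boundary points in whose neighborhood $\theta=\theta_*$ on $\partial\Omega$. Also, \eqref{R0} gives
\begin{equation}\label{tail}
\cB\ge as^2Y-\iota k/m\qquad\hbox{for }s\ge R .
\end{equation}

Now let $Y_0$ be a corrector with $R=R_0$ which equals $e^{-js}$ on $[0,R_0]$. For large $j$ we have $-\tilde\alpha(Y_0'+2Y_0m'/m)-3as^2Y_0\ge Y_0$ on $[0,R_0]$, whatever $\tilde\alpha\in[\lambda,\Lambda]$ is. Together with \eqref{kbd} and \eqref{tail}, this yields constants $C_2$ and $c$ such that
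\begin{equation}\label{crude}
Y=KY_0,\quad K\ge C_2\sup\big(|\hp|+|D\hp|\big)\quad\Longrightarrow\quad\cB\ge cK-o(1).
\end{equation}
This holds for $\iota=1$ if $\theta\le\theta_*$ on $\partial\Omega$, and for $\iota=-1$ where $\theta=\theta_*$ on $\partial\Omega$. Note that $Y(0)=K$.

\subsection{The full supersolution}

\begin{lemma}\label{upper}
Suppose that $\theta\le\theta_*$ on $\partial\Omega\times[0,T]$. There is $C$ such that $v\le Ch$ for all small $\e$. Moreover, for every $t_1>0$ and all sufficiently small $\e$,
$$
v\le Cm+\tfrac34\e^2h\qquad\hbox{for }s\le S_\e,\ t_1\le t\le T .
$$
\end{lemma}

\begin{proof}
Suppose that $v\le Bh$ at some time, with $B\ge1$, and shift this time to $0$. Choose $C_3\ge1$ with $C_3\min_{s\le R_0}m\ge C_1$. Choose a smooth $\varphi(x)$ with $1\le\varphi\le2$ in $\Omega$, and with $\varphi=2$ and $\varphi_\nu>C_2(3+C_3)$ on $\partial\Omega$. For $0\le t\le1/\mu$ we use \eqref{V} with $\iota=1$ and
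$$
\psi=B\big(\varphi+\mu t+C_3(1-e^{-t/\e^2})\big),\qquad \sigma=\tfrac12\e^2+Be^{-t/\e^2},\qquad Y=C_2(3+C_3)BY_0 .
$$

In $\Omega$ we have $V_t\ge B\mu$. So $V$ is a strict supersolution there if $\mu$ is large, independently of $B$. In the layer, $m\hp_t$ absorbs the part of $C_1\e^{-2}\sigma$ coming from $Be^{-t/\e^2}$, and the rest is $O(1)$. By \eqref{crude} and Lemma~\ref{layer}, $\cL V>0$ outside $\bar\Omega$, and $V$ cannot touch $v$ on $\partial\Omega$.

Since $V>v$ initially and on $\partial\Omega'$ (or near infinity), there is no first touching point. Thus $v\le V\le CBh$ up to time $1/\mu$, and finitely many steps give the first claim. For the second, start the same barrier at time $t-\min(t_1,1/\mu)$, and note that $\e y\le1$ for $s\le S_\e$.
\end{proof}

\subsection{Spreading of positivity}

We use the growth lemma for parabolic supersolutions, a consequence of the weak Harnack inequality \cite{Wa}. Let $r\le1$, and suppose that $w\ge0$ is continuous and satisfies
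$$
w_t\ge\Pm(D^2w)-Kr^{-1}|Dw|-Kr^{-2}w\quad\hbox{in }B_{4r}\times(t,t'],\qquad K^{-1}r^2\le t'-t\le Kr^2 .
$$
Then $\inf_{B_{3r}}w(\cdot,t')\ge c\inf_{B_r}w(\cdot,t)$, where $c=c(n,\lambda,\Lambda,K)>0$.

In particular, $v_N$ is bounded below on compact subsets of $\Omega\times(0,T]$ by positive constants independent of $N$. Put $J(x,t)=\inf_{B_\e(x)}v(\cdot,t)$.

\begin{lemma}\label{chain}
Given $R,j\ge1$, there is $C$ such that for small $\e$
$$
J(x',t+r^2)\ge C^{-1}(\e/r)^C\,J(x,t)
$$
whenever $x,x'\in\{s\le R\}$, $\e\le r\le j$, $|x-x'|\le jr$ and $0\le t\le T-r^2$.
\end{lemma}

\begin{proof}
The growth lemma applies to $v$, with $K$ independent of $\e$, on any ball contained in $\Omega$. It also applies on balls of radius $4\e$ contained in $\{s\le R+C\}$, where the drift is $O(\e^{-1})$ and the zeroth order coefficient is $O(\e^{-2})$.

Since $\Omega$ is smooth and connected, $B_\e(x)$ and $B_\e(x')$ are joined by a Harnack chain of such balls. Its radii $r_i$ grow geometrically from $\e$ to a size comparable to $r$, and then decrease again. The chain has at most $C\log(2r/\e)$ balls, and $\sum r_i^2$ is comparable to $r^2$. Divide the time $r^2$ in proportion to the $r_i^2$ and iterate.
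\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Identifying the boundary condition}

In this subsection and the next, $\theta\le\theta_*$ on $\partial\Omega\times[0,T]$. On $\bar\Omega\times(0,T)$ we define the half-relaxed limits
$$
\ou=\limsup{}^*\ \frac{v-\e^2h}{m},\qquad \uu=\liminf{}_*\ \frac{v+\e^2h}{m},
$$
both taken over points with $s\le S_\e$. By Lemma~\ref{upper}, $0\le\uu\le\ou\le C$. In $\Omega$, $\ou$ is a subsolution and $\uu$ is a positive supersolution of $u_t=F$.

\begin{lemma}\label{bdry}
Let $(x_0,t_0)\in\partial\Omega\times(0,T)$.
\begin{itemize}
\item[(a)] If $\theta<\theta_*$ at $(x_0,t_0)$, then $\ou(x_0,t_0)=0$.
\item[(b)] Suppose that $\theta=\theta_*$ on the boundary near $(x_0,t_0)$, and that \eqref{direc} holds. Then $\uu(x_0,t_0)>0$. Moreover, at this point and in the viscosity sense,
$$
\min(\ou_t-F,\,G)\le0,\qquad\max(\uu_t-F,\,G)\ge0 .
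$$
\end{itemize}
\end{lemma}

\begin{proof}
0. Suppose that a smooth $\psi$ touches $\ou$ from above ($\iota=1$) or $\uu$ from below ($\iota=-1$) at $(x_0,t_0)$, and that $\iota(\psi_t-F)>0$ there. If $\iota=1$, suppose also that $\psi(x_0,t_0)>0$. We may assume that the touching is strict. We claim that there is \emph{no} corrector with
\begin{equation}\label{goal}
Y(0)<\iota\psi_\nu(x_0,t_0)\qquad\hbox{and}\qquad\cB\ge c>0\ \hbox{ for }0<s\le S_\e,
\end{equation}
where the second condition is required near $(x_0,t_0)$, for small $\e$, and with $\psi$ replaced by $\psi+c_\e$ for any constants $c_\e\to0$.

Suppose there is one, and extend $\psi$ by $\hp+\iota\e y$ outside $\Omega$. Since $\e y\to0$ uniformly for $s\le S_\e$, the difference between $(v-\iota\e^2h)/m$ and this extension has a local extremum in $\{s\le S_\e\}$ at points converging to $(x_0,t_0)$. Its value $c_\e$ tends to zero. These points do not lie on $\{s=S_\e\}$, because there $\iota(v-\iota\e^2h)/m\le C-\e^2h/(4m)\to-\infty$.

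Hence the function $V$ in \eqref{V}, built from $\psi+c_\e$ and $\sigma=\e^2$, touches $v$. This is impossible in $\Omega$ by the assumption on $\psi$, on $\partial\Omega$ by Lemma~\ref{layer}(a), and outside $\bar\Omega$ by Lemma~\ref{layer}(c). The claim follows.

\medskip
1. \emph{Proof of (a).} Let $\psi$ be as in step 0 with $\iota=1$. On $[0,1]$ solve $Y'=-K'(|Y|+1)$ with $Y(0)=\psi_\nu(x_0,t_0)-1$. For large $K'$, \eqref{kbd} gives $\cB\ge1$ on this interval. On $[R_0,\infty)$ take $Y=KY_0$ with $K$ large, and join the two pieces in any $C^1$ way. On $[1,R_0]$ we have $k/m\le C-c/\e$, because $\theta<\theta_*$ and $\hp\ge c$. So \eqref{goal} holds. Thus no such $\psi$ exists, at $(x_0,t_0)$ or at nearby boundary points.

Suppose that $\ou(x_0,t_0)>0$. Fix a small $r$ and $C>\sup\ou$, and consider
$$
\psi=Cr^{-2}\big(|x-x_0|^2+(t-t_0)^2\big)-C\big(2d/\delta+d^2/\delta^2\big)
$$
on $\{|x-x_0|\le r,\ |t-t_0|\le r,\ -\delta\le d\le0\}$. The maximum of $\ou-\psi$ is positive, so it is not attained where $|x-x_0|=r$, $|t-t_0|=r$ or $d=-\delta$. Since $\psi\ge0$, we have $\ou>0$ at the maximum point. For small $\delta$ the term $-Cd^2/\delta^2$ makes $\psi_t-F>0$ there. So this point lies neither in $\Omega$ nor on $\partial\Omega$, a contradiction.

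\medskip
2. \emph{Positivity in (b).} Suppose that $\uu(x_0,t_0)=0$. Recall that $\uu>0$ in $\Omega$. Take an interior ball $B_r(x_1)$ tangent at $x_0$. A small multiple $\psi$ of the Hopf barrier
$$
\exp\big(-j(|x-x_1|^2+(t-t_0)^2)\big)-\exp(-jr^2),\qquad j\hbox{ large},
$$
touches $\uu$ from below at $(x_0,t_0)$. At this point $\psi_t<F$, $\psi=0$, $D\hp=0$ and $\psi_\nu<0$. Take $Y=KY_0$ with $0<K<-\psi_\nu$. In a small neighborhood \eqref{crude} applies and gives \eqref{goal}, contradicting step 0.

\medskip
3. \emph{The boundary inequalities.} Let $\psi$ be as in step 0. Now $\psi(x_0,t_0)>0$ for both signs of $\iota$. Suppose that $\iota G(D\psi,\psi,x_0,t_0)>0$. We construct a corrector satisfying \eqref{goal}. In its definition, $m$, $a$, $\alpha$, $s_*$ and $k_0$ are frozen at $(x_0,t_0)$, with $p=D\psi$ and $z=\psi$.

By \eqref{kbd} and \eqref{tail}, there is $K$, depending only on $\psi$, such that $\cB\ge1$ for $s\ge R$ whenever $Y\ge Ks^6$ there. On $[0,R]$ let $Y_*$ solve
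\begin{equation}\label{Ystar}
\alpha(s)\big(Y_*'+2Y_*m'/m\big)+3as^2Y_*=-\iota k_0/m,\qquad Y_*(R)=2KR^6 .
\end{equation}
This equation reads $(\rho m^2Y_*)'=-\iota k_0\omega$. Therefore
$$
Y_*(0)=2KR^6(\rho m^2)(R)+\iota\int_0^Rk_0\,\omega\,ds\ \longrightarrow\ \iota g\qquad\hbox{as }R\to\infty .
$$
Since $\iota g<\iota\psi_\nu$, we can fix $R\ge R_0$ with $Y_*(0)<\iota\psi_\nu$.

Write \eqref{Ystar} as $Y_*'=b_1Y_*+b_2$, where $b_1$ and $b_2$ are bounded and continuous except at $s_*$. By \eqref{kbd}, there is $K'\ge\sup|b_1|+\sup|b_2|+1$ such that $Y'\le-K'(|Y|+1)$ implies $\cB\ge1$ on $[0,R]$, for every $\tilde\alpha\in[\lambda,\Lambda]$.

Let $\chi$ be a continuous cutoff which equals $1$ within distance $\delta$ of $\{0,s_*,R\}$ and vanishes at distance $2\delta$ and beyond. Solve
$$
Y'=(1-\chi)(b_1Y+b_2-\delta)-\chi K'(|Y|+1),\qquad Y(R)=2KR^6 .
$$
Then $Y\in C^1[0,R]$. By Gronwall's inequality $Y\to Y_*$ uniformly as $\delta\to0$. Fix $\delta<1$ so small that $Y(0)<\iota\psi_\nu$. Since $Y'(R)<0$ and $R>6$, we can continue $Y$ to a corrector for which $Y/s^6$ decreases to a constant not smaller than $K$.

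It remains to check $\cB$ on $[0,R]$. Where $\chi=1$ we have $\cB\ge1$. Elsewhere $s$ stays away from $0$ and $s_*$. There $W''=\hp m''+O(\e)$ is bounded away from zero and $\tilde\alpha=\alpha(s)$. By \eqref{direc}, $k\to k_0$ uniformly as $\e\to0$ and $(x,t)\to(x_0,t_0)$. Since $Y'\le b_1Y+b_2-\delta$, we get $\cB\ge\lambda\delta/2$ near $(x_0,t_0)$. Thus \eqref{goal} holds, contradicting step 0.
\end{proof}

\subsection{The initial data and convergence}

We have not assumed that $v_0$ matches the profile $m$. The resulting singularity at $\partial\Omega\times\{0\}$ is removed by the following barrier.

\begin{lemma}\label{corner}
For every $K$ there is a smooth $\Gamma\ge c>0$ on $\bar\Omega\times(0,T)$, tending to infinity uniformly as $t\to T$, such that
$$
\Gamma_t>\Pp(D^2\Gamma)+K(|D\Gamma|+\Gamma)\ \hbox{ in }\bar\Omega,\qquad \Gamma_\nu>K\Gamma,\quad(D\Gamma)_T=0\ \hbox{ on }\partial\Omega,
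$$
and
\begin{equation}\label{init}
\big(|\ou-u_0|+|\uu-u_0|\big)/\Gamma\to0\quad\hbox{uniformly on }\bar\Omega\hbox{ as }t\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=1/(8\Lambda)$ and $\Gamma_0=t^{-\kappa\lambda}e^{-\kappa d^2/t}$. Near $\partial\Omega$,
$$
\partial_t\Gamma_0-\Pp(D^2\Gamma_0)\ge\Gamma_0\Big(\frac{\kappa d^2}{2t^2}-\frac{C|d|}t\Big),\qquad |D\Gamma_0|=\frac{2\kappa|d|}t\,\Gamma_0 .
$$
Let $\chi(d)$ be a cutoff equal to $1$ near $\partial\Omega$. Let $\varphi>0$ be smooth, with $\varphi=1$ and $\varphi_\nu=K+1$ on $\partial\Omega$. The terms $C|d|/t$ are absorbed by $\kappa d^2/(2t^2)$, up to a constant. So for large $\mu$ the function
$$
\Gamma=(T-t)^{-1}e^{\mu t}\varphi\,(1+\chi\Gamma_0)
$$
satisfies the differential inequalities.

Let $r\le\min(1,\dist(x,\partial\Omega))$. Comparing $v$ with paraboloids in $B_r(x)$ gives
$$
|v(x,t)-u_0(x)|\le\operatorname{osc}_{B_r(x)}u_0+Ct/r^2 .
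$$
Take $r=j\sqrt t$. Where $\dist(x,\partial\Omega)>j\sqrt t$, the numerator in \eqref{init} is at most $o(1)+C/j^2$. On the remaining set it is bounded, while $\Gamma\to\infty$ uniformly as $t\to0$. Since $j$ is arbitrary, \eqref{init} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
The bound $v\le Ch$ is in Lemma~\ref{upper}, and the first claim of (a) is Lemma~\ref{bdry}(a). Fix $\Gamma$ with $K$ large compared with the Lipschitz constants of $F$ and $g$.

Assume (U1), and suppose that $\delta=\sup(\ou-\uu)/\Gamma>0$. By Lemma~\ref{corner}, the supremum is attained at a time in $(0,T)$. In case (a) it is attained in $\Omega$. By Lemma~\ref{bdry}, $\ou-\delta\Gamma/2$ is a strict subsolution and $\uu+\delta\Gamma/2$ is a strict supersolution near that point. They touch there at a positive value, which contradicts Lemma~\ref{comp}. Hence $\ou=\uu$. The same argument shows that the limit problem has at most one bounded nonnegative solution.

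Assume (U2), and let $u$ be the classical solution. If $\delta=\sup(\ou-u)/\Gamma>0$, then $u+\delta\Gamma$ touches $\ou$ from above. It satisfies the supersolution inequalities strictly at the touching point. Here we only need the Lipschitz constants in $z$ on a bounded set determined by $u$ and $\sup\ou$. This contradicts the subsolution property of $\ou$, so $\ou\le u$. In the same way $\uu\ge u$.

In both cases $u:=\ou=\uu$ is continuous for $t>0$. By the definition of the relaxed limits, $v-u\to0$ in $\bar\Omega$ and $v-m\,u(\pi x,t)\to0$ in $\{0\le s\le S_\e\}$, locally uniformly in $t\in(0,T)$. For $s\ge S_\e$ both $v$ and $m$ tend to zero. The paraboloid estimate shows that $u$ takes the data $u_0$ locally uniformly in $\Omega$.

It remains to see that in case (b) the data are taken uniformly. Given $\eta>0$, mollify $u_0$ and add a small multiple of $e^{jd}$, with $j$ large. This gives a smooth $\varphi$ with $u_0\le\varphi\le u_0+\eta$, and with $\varphi_\nu>C(|(D\varphi)_T|+\varphi)+1$ on $\partial\Omega$, where $C$ is the constant in the bound for $g$.

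For large $\mu$ and all $\delta>0$, the function $\varphi+\mu t+\delta\Gamma$ is a strict supersolution of $(P_\infty)$ on a time interval $(0,t_\eta]$ which does not depend on $\delta$. So it cannot touch $u$ from above there. By \eqref{init}, $u\le\varphi+\mu t$ for $t\le t_\eta$. The lower bound is symmetric.
\end{proof}

\subsection{Blow-up}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
1. Freeze $m$, $a$, $\alpha^\pm$ and $\theta>\theta_*>0$ at $(x_0,t_0)$. Since $m''(0)=0$, the extension $m=1$ for $s<0$ is $C^2$. Let $\zeta$ be smooth, with $\zeta=s+e^s$ for $s\le1$ and $\zeta=-e^{-s}$ for large $s$. Put $w=m+\eta\zeta$. Then $w''>0$ for $s\le0$. For $s\ge0$,
$$
\alpha[w'']+3as^2w'+6a\theta sw\ \ge\ 6a(\theta-\theta_*)sm+\eta\big(\min(\lambda\zeta'',\Lambda\zeta'')+3as^2\zeta'+6a\theta s\zeta\big).
$$
The coefficient of $\eta$ is positive on $[0,1]$ and for large $s$. In between, the first term dominates if $\eta$ is small. So we can fix $\eta$ such that the left side is positive for all $s\ge0$, and $w>0$ on $[-1,1]$. The set $\{w\ge0\}$ is compact, say contained in $[-R,R]$.

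\medskip
2. Take $t_0<t_1<t_2$ close to $t_0$, and put
$$
V=c_\e\,e^{\mu(t-t_1)/\e^2}\,w(s)\,\exp\big(-\kappa\la(x-x_0)/\e\ra\big).
$$
The first and second derivatives of $e^{-\kappa\la X\ra}$ are at most $C\kappa\,e^{-\kappa\la X\ra}$ for $\kappa\le1$. We use step 1 and \eqref{ell}--\eqref{normal}. If $\kappa$, $\mu$ and $t_2-t_0$ are small, then for any fixed $K$ and small $\e$, $V$ is a strict subsolution of $(P_N)$ in
$$
\{V>0\}\cap\big(\bar B_{K\e}(x_0)\times[t_1,t_2]\big).
$$
On $\partial\Omega$ this holds for both equations. We fix $\kappa$, then choose $K$ large, and then take $\mu\le K^{-2}$.

By Lemma~\ref{chain} and $u_0\not\equiv0$, we have $v\ge\e^C$ on $\{s\le R\}\times[t_1,T]$. Choose $c_\e=\e^{C+1}$. Then $V<v$ in $\bar B_{K\e}(x_0)$ for $t_1\le t\le t_1+K^2\e^2$.

Suppose that $V$ first touches $v$ in this ball at a later point $(\bar x,\bar t)$ with $\bar t\le t_2$. Then $V>0$ there, and so $|\bar x-x_0|=K\e$. Put $\bar c=c_\e e^{\mu(\bar t-t_1)/\e^2}$. Lemma~\ref{chain} with $r=K\e$ and $j=1$ gives
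$$
C\,\bar c\,e^{-\kappa K}\ge V(\bar x,\bar t)=v(\bar x,\bar t)\ge C^{-1}K^{-C}J(x_0,\bar t-K^2\e^2)\ge C^{-1}K^{-C}\,\bar c .
$$
In the last step we used $v\ge V$ at the earlier time, and $\mu K^2\le1$. The constants do not depend on $K$, so this is false for large $K$.

\medskip
3. We conclude that $J(x_0,t_2)\ge\e^C\exp(\mu(t_2-t_1)/\e^2)$. Given $t>t_0$, choose $t_2<t$. One more application of Lemma~\ref{chain} spreads this bound over $\bar\Omega$ at time $t$, with a loss of a power of $\e$. Since $\e^{-2}=N^{2/3}$, the proof is complete.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The unmodified operator}

\begin{proof}[Proof of Theorem~\ref{original}]
Part (a) holds because $\Theta$ is decreasing and $\Theta(1)=1$. For $\Pp$ we have $(\alpha^+,\alpha^-)=(\Lambda,\lambda)$, and for $\Pm$ we have $(\alpha^+,\alpha^-)=(\lambda,\Lambda)$.

In part (b), $\alpha^\pm=\alpha=\nu\cdot q\nu$. So $\theta_*=1$, $m=\exp(-as^3/\alpha)$ and $\omega=1/\alpha$. Moreover $E^\pm=\tr(qM)+(\dv q+b)\cdot p$. In the collar, write $\alpha\gamma/a=q\nu+\tau$, so that $\tau\cdot\nu=0$. Let $\hp$ be a function with value $z$ and gradient $p_T$ at the boundary point. Then \eqref{k0} becomes
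$$
k_0=\hp m'\big(\dv(q\nu)+b\cdot\nu\big)+2q\nu\cdot D_x(\hp m')+\dv_x\big(3s^2m\hp\gamma\big).
$$
Since $\int_0^\infty m'\,ds=-1$ and $\int_0^\infty3s^2m\,ds=\alpha/a$, we obtain
\begin{align*}
\alpha g&=-z\big(\dv(q\nu)+b\cdot\nu\big)-2q\nu\cdot p_T+\dv\big(\hp\,(q\nu+\tau)\big)\\
&=(\tau-q\nu)\cdot p_T+(\dv\tau-b\cdot\nu)z .
\end{align*}
We have $\dv\tau=\dv_{\partial\Omega}\tau$, because $\tau\cdot\nu=0$ in the collar and $\partial_\nu\nu=0$. So $G=0$ is \eqref{mirror}.

If $\tau=0$ and $b\cdot\nu=0$, this is the prescribed condition. Conversely, suppose that the limit always solves $(P_g)$. Take a smooth positive $u_0$ with $\vec v\cdot Du_0=0$ on $\partial\Omega$. The solution of $(P_g)$ is classical for $t>0$, and its gradient is continuous up to $t=0$. It satisfies both boundary conditions. Letting $t\to0$ gives
$$
2\tau\cdot Du_0+(\dv_{\partial\Omega}\tau-b\cdot\nu)u_0=0\quad\hbox{on }\partial\Omega .
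$$
The boundary values of $u_0$ form an arbitrary smooth positive function. Hence $\tau=0$ and $b\cdot\nu=0$.
\end{proof}

The same computation applies to the exterior operator of \cite{AK}, for which $q=A$, $b=0$ and $\tau=0$. It gives $m=e^{-s^3}$ and the condition $A\nu\cdot Du=0$, whatever the interior operator is, in agreement with their theorem.

\subsection{Recovering prescribed boundary data}

\begin{proof}[Proof of Theorem~\ref{repair}]
(a) Let $\tau$ be a smooth tangential field in the collar, and put
$$
A=\nu\otimes\nu+2\,\nu\odot\tau+K(I-\nu\otimes\nu).
$$
This matrix is positive for large $K$, and we extend it beyond the collar. Then $\gamma=\nu+\tau$ and $a=1$, so $m$ and $\omega$ do not depend on $\tau$ or $\beta$. By the hypothesis on $E^\pm$ and by homogeneity,
$$
E^\pm(\Xi,zm'\nu)=z\,E^\pm\big(m'D^2d+2\,\nu\odot D_xm',\,m'\nu\big)+2m'\ell^\pm\cdot p_T .
$$
Hence
$$
g=\Big(\ell+\tau\int_0^\infty3s^2m\,\omega\,ds\Big)\cdot p_T+\Big(c_\tau+\beta\int_0^\infty6s\,m\,\omega\,ds\Big)z .
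$$
Here $\ell$ is a smooth tangential field independent of $\tau$ and $\beta$, and $c_\tau$ is a Lipschitz function independent of $\beta$. Both integrals are smooth and positive. Choose $\tau$ so that the first bracket equals $-\vec v_T/(\vec v\cdot\nu)$, and then choose $\beta$ so that the second vanishes. Then $G=p\cdot\vec v/(\vec v\cdot\nu)$, and Theorem~\ref{main}(b) applies.

For the Pucci operators the hypothesis holds with $\ell^\pm=0$. Indeed, let $M_T=(I-\nu\otimes\nu)M(I-\nu\otimes\nu)$. Perturbation of the simple eigenvalue $\xi$ in \eqref{direc} gives $E^\pm(M)=\alpha^\pm M\nu\cdot\nu+E(M_T)$. In the other examples, $E^\pm$ is linear in $M$.

\medskip
(b) The first assertion was noted after \eqref{G}. Conversely, let $g$ be given. Take $d_0=d_1$, $A=I$ and $\theta_N=1$, and put
$$
E=M\nu\cdot\nu+K\tr M_T-(K-1)\,\Delta d\ p\cdot\nu+g\big(-(M\nu)_T,\,(-p\cdot\nu)^+,\,\pi x,\,t\big).
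$$
For $P\ge0$ we have $|(P\nu)_T|^2\le(P\nu\cdot\nu)\tr P_T$. So $E$ is uniformly elliptic if $K$ is large.

For this operator $\alpha^\pm=1$, $E^\pm=E$, $m=e^{-s^3}$ and $\omega=1$. Also $\Xi\nu=m'p_T$ and $\tr\Xi_T=zm'\Delta d$. The terms containing $\Delta d$ cancel in \eqref{k0}, which leaves $k_0=|m'|\,g(p_T,z,x,t)$. Its integral is $g$.
\end{proof}

In particular, a linear drift can produce controlled reflection conditions of Bellman or Isaacs type, such as $\inf_i\sup_j\vec v_{ij}\cdot Du=0$.

\appendix
\section{Appendix: Comparison for the limit problem}

The following lemma is of a standard kind, and we include it for completeness. The test function is that of Barles \cite{Ba}, and the matrix estimate is due to Ishii and Lions \cite{IL}.

\begin{lemma}\label{comp}
Assume (U1). Near $(x_0,t_0)\in\bar\Omega\times(0,T)$, let $u_1$ be a bounded upper semicontinuous subsolution and $u_2$ a bounded lower semicontinuous supersolution of $u_t=F$, $G=0$. Suppose that all the inequalities hold with a fixed positive margin. Then $u_1-u_2$ cannot have a local maximum at $(x_0,t_0)$ with $u_1=u_2=z_0>0$ there.
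\end{lemma}

\begin{proof}
If $x_0\in\Omega$, take $g=0$ below and ignore the boundary. Otherwise use normal coordinates, in which $\Omega=\{x_n<0\}$ and $\partial_\nu=\partial_n$. The conditions \eqref{ell} and (U1) persist with new constants. The boundary condition reads $u_{x_n}=g(D'u,u,x',t)$.

Put $\xi=(x-y)/\delta$ and $r=(\eta^2+\xi_n^2)^{1/2}$, where $\eta\in(0,1)$. Let $g_r$ be the mollification of $g(\xi',z_0,x',t)$ at scale $r$ in $\xi'$ and at scale $r/\la\xi\ra$ in $(x',t)$. Then
$$
|g_r-g|\le Cr,\qquad |D_\xi g_r|\le C,\qquad |D_{x',t}\,g_r|\le C\la\xi\ra .
$$
Each further derivative costs a factor $C/r$ in $\xi$, and a factor $C\la\xi\ra/r$ in $(x',t)$. Define
$$
\varphi(x,y,t)=\delta\big(\tfrac12|\xi|^2+B\xi_n^2+\xi_ng_r\big).
$$
For large $B$ we have $\varphi\ge\delta(|\xi|^2/4-C)$, and $\varphi=0$ when $x=y$.

Consider the maximum points of
$$
u_1(x,t)-u_2(y,t)-\varphi-|x-x_0|^4-(t-t_0)^2 .
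$$
As $\delta\to0$ they converge to $(x_0,x_0,t_0)$, the values of $u_1$ and $u_2$ converge to $z_0$, and $\delta\la\xi\ra^2\to0$. In particular $\varphi_t=o(1)$. Both $D_x\varphi$ and $-D_y\varphi$ equal
$$
\xi+(2B\xi_n+g_r)e_n+O(|\xi_n|)+o(1),
$$
with a constant independent of $B$ and $\eta$. So at either point
$$
G=(2B+1)\xi_n+O(|\xi_n|+\eta)+o(1).
$$
If $x_n=0$ then $\xi_n\ge0$, and if $y_n=0$ then $\xi_n\le0$. Take $B$ large and $\eta$ small compared with the margin. Then the boundary alternatives fail, and the parabolic inequalities hold at both points.

Since $|\xi_n|\le r$, the Hessian of $\varphi$ in $(x,y)$, evaluated on $(h,k)$, is at most $C\delta^{-1}|h-k|^2+C\delta\la\xi\ra^2|h|^2$. The parabolic theorem on sums \cite[Theorem 8.3]{CIL} now gives matrices $X$ and $Y$ for $u_1$ and $u_2$. After changing them by $o(1)I$, they satisfy
$$
Xh\cdot h-Yk\cdot k\le C\delta^{-1}|h-k|^2 .
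$$
Thus $Z=Y-X\ge0$. The choice $k=(1\pm\tau)h$ gives $\tau\|X\|\le C\tau^2/\delta+4\|Z\|$ for $0\le\tau\le1$.

Take $\tau=j|x-y|$ with $j$ large and fixed. Subtracting the two inequalities and using \eqref{ell} and (U1), we find that the margin is at most
$$
-\lambda\|Z\|+C|x-y|\,\|X\|+o(1)\le o(1).
$$
This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} L. Alasio, M. Bruna and J. A. Carrillo, \emph{The role of a strong confining potential in a nonlinear Fokker--Planck equation}, Nonlinear Anal. 193 (2020), 111480.
\bibitem{AK} D. Alexander and I. Kim, \emph{A drift approximation for parabolic PDEs with oblique boundary data}, arXiv:1403.2778. Published as \emph{A Fokker--Planck type approximation of parabolic PDEs with oblique boundary data}, Trans. Amer. Math. Soc. 368 (2016), 5753--5781. Remark numbers refer to the arXiv version.
\bibitem{AT} S. N. Armstrong and M. Trokhimtchouk, \emph{Long-time asymptotics for fully nonlinear homogeneous parabolic equations}, Calc. Var. Partial Differential Equations 38 (2010), 521--540.
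\bibitem{Ba} G. Barles, \emph{Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications}, J. Differential Equations 154 (1999), 191--224.
\bibitem{BGJ} G. Barles, C. Georgelin and E. R. Jakobsen, \emph{On Neumann and oblique derivatives boundary conditions for nonlocal elliptic equations}, J. Differential Equations 256 (2014), 1368--1394.
\bibitem{BP} G. Barles and B. Perthame, \emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26 (1988), 1133--1148.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.
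\bibitem{Go} Yu. Golovaty, \emph{2D Schr\"odinger operators with singular potentials concentrated near curves}, arXiv:2007.10761.
\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
\bibitem{KPV} S. Kamin, L. A. Peletier and J. L. V\'azquez, \emph{On the Barenblatt equation of elasto-plastic filtration}, Indiana Univ. Math. J. 40 (1991), 1333--1362.
\bibitem{LS} P.-L. Lions and A.-S. Sznitman, \emph{Stochastic differential equations with reflecting boundary conditions}, Comm. Pure Appl. Math. 37 (1984), 511--537.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Sa} A. Sarantsev, \emph{Penalty method for obliquely reflected diffusions}, arXiv:1509.01777.
\bibitem{Se} P. \v Seba, \emph{Schr\"odinger particle on a half line}, Lett. Math. Phys. 10 (1985), 21--27.
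\bibitem{SKC} G. Seo, Y. Kim and B. Choi, \emph{Soft-confinement approximation of no-flux McKean--Vlasov dynamics}, arXiv:2611.05431.
\bibitem{Wa} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. 45 (1992), 27--76.
\end{thebibliography}

\end{document}
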